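\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\BMO}{{\rm BMO}}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Symmetric rearrangement in BMO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the norm of the symmetric decreasing rearrangement on $\BMO(\R)$: it is an algebraic number, $1.2897\ldots$ We also obtain the sharp form of Klemes's inequality on the circle, with $1.3896\ldots$ in place of $2,$ and show that the norm on $\BMO(\R^n)$ has exact order $\sqrt n.$
\end{abstract}

\maketitle

\section{Introduction}
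All cubes below have sides parallel to the axes, and ``decreasing'' means non-increasing. For a cube or an interval $J$ and a real-valued function $\phi$ integrable on $J,$ put
$$
\av{\phi}J=\frac1{|J|}\int_J\phi,\qquad \Omega(\phi,J)=\av{|\phi-\av{\phi}J|}J.
$$
If $X$ is $\R^n,$ the half-line $\R_+,$ or an interval, the classical $\BMO(X)$ norm is
$$
\|\phi\|_X=\sup_{J\subset X}\Omega(\phi,J).
$$
On the circle $\T=\R/2\mathbb Z$ the supremum is taken over arcs, that is, over intervals of length at most $2.$

A function $\phi$ on $\R^n$ is called rearrangeable if $|\{|\phi|>\lambda\}|\to0$ as $\lambda\to\infty.$ Its decreasing and symmetric decreasing rearrangements are
$$
\phi^*(t)=\inf\{\lambda\ge0\colon |\{|\phi|>\lambda\}|\le t\},\qquad S\phi(x)=\phi^*(\omega_n|x|^n),
$$
where $\omega_n$ is the volume of the unit ball. On $\T$ we keep the sign: there $\phi^*$ is the decreasing function on $(0,2)$ equidistributed with $\phi,$ and $S\phi(x)=\phi^*(2|x|)$ for $|x|<1.$

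In dimension one, the behavior of the first of these operations is known exactly. By the results of Klemes~\cite{Klemes} and Korenovskii~\cite{Kor1} (for the form stated here, see~\cite[Section~3]{BDG}), every rearrangeable $\phi\in\BMO(\R)$ satisfies
\begin{equation}\label{KK}
\|\phi^*\|_{\R_+}\le\|\phi\|_\R.
\end{equation}
Symmetrization, on the other hand, can increase the norm. Klemes observed this in 1985 and proved that on the circle
\begin{equation}\label{Kl}
\|S\phi\|_\T\le 2\,\|\phi^*\|_{(0,2)}.
\end{equation}
Let $D_n$ be the best constant in the inequality
$$
\|S\phi\|_{\R^n}\le D_n\|\phi\|_{\R^n}
$$
for rearrangeable $\phi.$ Klemes's argument gives $D_1\le2.$ In~\cite{BDG}, Burchard, Dafni, and Gibara showed that $D_n\le 2(1+2\sqrt{n-1})\,n^{n/2}\omega_n,$ a bound that grows like $(2\pi e)^{n/2},$ and pointed out that the value of $D_n$ is unknown in every dimension. We determine this value for $n=1$ and its order of growth in $n.$ We also find the best constant in~\eqref{Kl}.

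\begin{theorem}\label{th1}
We have $D_1=D,$ where
\begin{equation}\label{D}
D=\max_{0\le w\le1}\frac{27(1+w^2)^2}{(1+w^3)(27+16w^2)}=1.28972\ldots
\end{equation}
\end{theorem}

\begin{theorem}\label{th2}
For every $\phi\in\BMO(\T)$ we have $\|S\phi\|_\T\le K\|\phi^*\|_{(0,2)},$ where
\begin{equation}\label{K}
K=\max_{y\ge0}\frac{27(86y^2+2443y+48654)}{2(y^2+793)^2}=1.38967\ldots
\end{equation}
Equality holds for some non-constant $\phi.$
\end{theorem}

\begin{theorem}\label{th3}
There are absolute constants $c,C>0$ such that $c\sqrt n\le D_n\le C\sqrt n$ for all $n\ge1.$
\end{theorem}

\begin{remark}\label{rem1}
Differentiation shows that the maximum in~\eqref{D} is attained at the only real root $w_0=0.7957\ldots$ of
$$
16w^5+53w^3-32w^2+81w=76,
$$
and the one in~\eqref{K}, at the only positive root $y_0=11.624\ldots$ of
$$
172y^3+7329y^2+58220y=1937299.
$$
\end{remark}

Two related quantities are not determined here. One is the exact value of $D_n$ for $n\ge2.$ The other is the best constant on the circle when $\|\phi^*\|_{(0,2)}$ is replaced with the larger quantity $\|\phi\|_\T;$ for that constant, $K$ is only an upper bound.

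Our truncation step is a variant of one in the paper~\cite{ASZ} by Abdrakhmanov, Slavin, and Zatitskii on monotone rearrangement in averaging classes. To estimate the oscillation of a rearranged function on a given interval, they truncate the function at its values at the endpoints. This turns a local question into one about global averages, which they answer by a Bellman induction. Symmetrization is not considered in~\cite{ASZ}, and the norm above is not among those treated there, but truncation still applies. In our case an iteration produces one concave function, $\Gamma,$ from which both $D$ and $K$ can be read off. The inequality we iterate is the one behind the sharp John--Nirenberg constants of Korenovskii~\cite{Kor1} and Lerner~\cite{Lerner}. To pass from the half-line back to the line, we use the homogenization of Stolyarov and Zatitskiy~\cite{SZ}.

Some other work is close to our subject. Even extension from the half-line is studied in~\cite{DKT} and~\cite{Shanin}. For the logarithm, the natural first candidate, it multiplies the norm by $1.26\ldots,$ so the logarithm is not extremal. The book~\cite{Kor2} is a general reference on mean oscillation of monotone functions, and a sharp reverse Hardy inequality for such functions was recently proved in~\cite{Caldera}. Continuity of both rearrangements is the topic of~\cite{BDG2}.

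The three theorems are proved in order in Sections~\ref{line}, \ref{circle}, and~\ref{high}. The last of these sections is independent of the other two.

\section{Proof for the line}\label{line}
Since $\phi-\av\phi J$ has mean zero on $J,$
\begin{equation}\label{osc}
\Omega(\phi,J)=\frac2{|J|}\,\max_{E\subset J}\int_E\big(\phi-\av\phi J\big),
\end{equation}
and the maximum is attained at $E=\{\phi>\av\phi J\}.$ For a decreasing function $g$ that is integrable near $0,$ let $G(s)=\int_0^sg.$ It is convenient to normalize norms to be at most $2.$ By~\eqref{osc}, $\Omega(g,(0,t))\le2$ if and only if
\begin{equation}\label{main}
G(s)\le\frac st\,G(t)+t\qquad\text{for all }s\in(0,t).
\end{equation}
The first lemma is well known (see~\cite{Kor2}); we include its short proof.

\begin{lemma}\label{lem1}
A decreasing function $g$ on $\R_+$ has $\|g\|_{\R_+}\le2$ if and only if~\eqref{main} holds for all $t>0.$ A decreasing function $g$ on $(0,1)$ has $\|g\|_{(0,1)}\le2$ if and only if~\eqref{main} holds for all $t\le1,$ both for $g$ and for $-g(1-\cdot).$
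\end{lemma}
\begin{proof}
We must show that it is enough to test intervals that share an endpoint with the domain. Suppose $g$ is not constant on $J=(\alpha,\beta),$ and let $c=\av gJ.$ Choose $s\in J$ so that $g\ge c$ to the left of $s$ and $g\le c$ to the right. Then
$$
\Omega(g,J)=\frac2{1/m_++1/m_-},\qquad m_+=\av{g-c}{(\alpha,s)},\quad m_-=\av{c-g}{(s,\beta)}.
$$
Enlarge $J$ on both sides, keeping the average equal to $c,$ until one of its ends reaches the boundary of the domain. On $\R_+$ this is the left end, because $\int_\beta^\infty(c-g)=\infty.$ Neither $m_+$ nor $m_-$ decreases in the process.
\end{proof}

For the classes in~\cite{ASZ}, the effect of truncation is controlled by a pointwise inequality. For our norm we argue with~\eqref{main} instead.

\begin{lemma}[Truncation]\label{lem2}
Let $g\in\BMO(\R_+)$ be decreasing, let $b>0,$ and let $\psi=\max(g,g(b))-g(b).$ Then $\|\psi\|_{\R_+}\le\|g\|_{\R_+}.$
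\end{lemma}
\begin{proof}
We may assume $\|g\|_{\R_+}=2.$ Let $\Psi(s)=\int_0^s\psi.$ Then $\Psi(s)\ge G(s)-sg(b)$ for all $s,$ with equality for $s\le b.$ Hence $\Psi$ satisfies the inequality in~\eqref{main} whenever $s\le b.$ For $s\ge b,$ the function $\Psi$ equals a constant $M,$ and the case $s=b,$ $t=2b$ gives $M\le4b.$ Thus, for $b<s<t,$
$$
\Psi(s)-\frac st\,\Psi(t)=M\Big(1-\frac st\Big)\le4s\Big(1-\frac st\Big)\le t.
$$
It remains to apply Lemma~\ref{lem1}.
\end{proof}

We now define the function that plays the role of the Bellman function:
$$
\Gamma(0)=0,\qquad\Gamma(s)=\min_{k=1,2,\dots}k\,s^{1-1/k},\quad s>0.
$$
It is continuous, concave, and non-decreasing. The $k$-th term is no larger than the next one exactly when $s\ge s_k:=\big(\frac k{k+1}\big)^{k(k+1)},$ and the sequence $s_k$ decreases. Therefore, with
$$
\sigma:=s_2=\tfrac{64}{729},\qquad s_3=(\tfrac34)^{12}=0.0316\ldots,
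$$
we have
\begin{equation}\label{pieces}
\Gamma(s)=\begin{cases}
1,& s\ge\frac14,\\
2s^{1/2},&\sigma\le s\le\frac14,\\
3s^{2/3},& s_3\le s\le\sigma.
\end{cases}
\end{equation}
In particular, $\Gamma(\sigma)=\frac{16}{27},$ and $\Gamma'\ge2$ a.e.\ on $(0,\frac14).$

\begin{lemma}[Induction]\label{lem3}
If $G\le1$ on $(0,1]$ and $G$ satisfies~\eqref{main} for all $t\le1,$ then $G\le\Gamma$ on $(0,1].$ The function $\Gamma$ itself satisfies~\eqref{main} for all $t>0.$
\end{lemma}
\begin{proof}
By the inequality between the arithmetic and geometric means,
\begin{equation}\label{amgm}
\frac st\cdot k\,t^{1-1/k}+t\ge(k+1)\,s^{1-1/(k+1)},
\end{equation}
with equality for $t=s^{k/(k+1)}.$ The bound $G(s)\le ks^{1-1/k}$ holds on $(0,1]$ for $k=1.$ If it holds for some $k,$ then~\eqref{main} with this choice of $t$ gives it for $k+1.$ This proves the first statement. For the second, use~\eqref{amgm} with the $k$ for which $\Gamma(t)=kt^{1-1/k}.$
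\end{proof}

The next lemma is where the number $D$ appears. We will twice use the following fact:
\begin{equation}\label{mono}
\frac{(x+z)^2}{1+x}\quad\text{is increasing in each variable on }[0,1]^2.
\end{equation}

\begin{lemma}\label{lem4}
For $0<a\le s,$ let
$$
R(a,s)=\frac{(\Gamma(a)+\Gamma(s))^2}{4(a+s)(1+\Gamma(a))}.
$$
Then $R(a,s)\le D,$ with equality for $a=w_0^3\sigma,$ $s=\sigma.$
\end{lemma}
\begin{proof}
Let $\rho(w)$ be the function maximized in~\eqref{D}. If $a\ge\sigma,$ then
$$
R(a,s)\le\frac{(\sqrt a+\sqrt s)^2}{(a+s)(1+\Gamma(\sigma))}\le\frac{54}{43}=\rho(1).
$$

Let $a<\sigma<s.$ The derivative of $r\mapsto(\Gamma(a)+2r)^2/(a+r^2)$ has the sign of $2a-r\Gamma(a).$ By concavity, $\Gamma(a)/a\ge\Gamma(\sigma)/\sigma=2/\sqrt\sigma,$ so this derivative is non-positive for $r\ge\sqrt\sigma.$ Since $\Gamma(s)\le2\sqrt s,$ with equality at $\sigma,$ we get $R(a,s)\le R(a,\sigma).$

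It remains to consider $a\le s\le\sigma.$ Write $s=y^3$ and $a=w^3y^3,$ where $y\le\frac49$ and $w\le1.$ The bound $\Gamma(t)\le3t^{2/3}$ and~\eqref{mono} give
$$
R(a,s)\le\frac{9(1+w^2)^2}{4(1+w^3)}\cdot\frac y{1+3w^2y^2}.
$$
As $3w^2y^2<1,$ the last factor increases with $y.$ At $y=\frac49$ the right-hand side is $\rho(w).$ Finally, $w_0^3\sigma=0.044\ldots$ lies in $[s_3,\sigma],$ so~\eqref{pieces} gives $R(w_0^3\sigma,\sigma)=\rho(w_0).$
\end{proof}

For the lower bound on $D_1$ we need a converse to~\eqref{KK}. The construction is a special case of the one in~\cite{SZ}.

\begin{lemma}\label{lem5}
Let $\psi\ge0$ be a decreasing function on $\R_+$ with bounded support and finitely many values. For every $\eps>0$ there is a function $\phi\ge0$ on $\R$ such that $\phi^*=\psi$ a.e.\ and $\|\phi\|_\R\le\|\psi\|_{\R_+}+\eps.$
\end{lemma}
\begin{proof}
Let $\psi=c_k$ on $(t_{k-1},t_k),$ $1\le k\le N,$ and $\psi=c_{N+1}=0$ on $(t_N,\infty),$ where $t_0=0.$ The oscillation $\Omega$ depends only on the distribution of a function. It is uniformly continuous on the simplex of probability measures on $\{c_1,\dots,c_{N+1}\},$ which we equip with the total variation distance.

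Let $\mu_k$ be the distribution of $\psi$ on $(0,t_k).$ For $0<\theta\le1,$ the measure
\begin{equation}\label{segment}
\theta\mu_k+(1-\theta)\delta_{c_{k+1}}
\end{equation}
is the distribution of $\max(\psi,c_{k+1})$ on $(0,t_k/\theta).$ By Lemma~\ref{lem2}, its oscillation is at most $\|\psi\|_{\R_+}.$ This is also true for $\theta=0.$

We claim that for each $k\le N$ there are $1$-periodic functions $f_k$ with distribution $\mu_k$ over a period and with $\|f_k\|_\R$ exceeding $\|\psi\|_{\R_+}$ by as little as we please. For $k=1,$ take $f_1\equiv c_1.$

Given $f_k,$ fix a large integer $m$ and define $q\in(0,1)$ by $q^m=1-\frac1m.$ Split $(0,1)$ into consecutive intervals $I_j,$ $j\in\mathbb Z,$ whose lengths are proportional to $q^{|j|}.$ Let $\xi\colon(0,1)\to\R$ be the increasing function that maps each $I_j$ linearly onto $[j,j+1],$ and set $F=f_k\circ\xi.$ Then $F$ has distribution $\mu_k$ on every $I_j.$ For an interval $J\subset(0,1)$ there are two possibilities.

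(a) $J$ contains at least $m$ of the $I_j.$ An interval $I_j$ that is only partly covered by $J$ is then adjacent to a run of $m$ intervals inside $J,$ each of length at least $|I_j|/2.$ So the partly covered intervals make up at most $4/m$ of $J,$ and the distribution of $F$ on $J$ is within $4/m$ of $\mu_k.$ This case includes every $J$ that has $0$ or $1$ as an endpoint.

(b) $J$ meets at most $m+1$ of the $I_j.$ Then the slopes of $\xi$ on $J$ differ by a factor of at most $q^{-m}.$ So the distribution of $F$ on $J$ is within $1/m$ of that of $f_k$ on $\xi(J).$

Now place rescaled copies of $F$ on some intervals, the \emph{blocks}, and use the value $c_{k+1}$ elsewhere. If $k<N,$ the blocks are $(j,j+t_k/t_{k+1}),$ $j\in\mathbb Z,$ and the resulting function $f_{k+1}$ has distribution $\mu_{k+1}.$ If $k=N,$ the only block is $(0,t_N),$ and the resulting function $\phi$ satisfies $\phi^*=\psi$ a.e.

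An interval lying inside a block is covered by (a) or (b). For any other interval, each non-trivial intersection with a block falls under (a), so the distribution on that interval is within $4/m$ of a measure of the form~\eqref{segment}. Hence the norm of the new function is at most $\max(\|f_k\|_\R,\|\psi\|_{\R_+})+o(1)$ as $m\to\infty.$ This proves the claim and the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Let $\|\phi\|_\R\le2$ and $g=\phi^*.$ By~\eqref{KK}, $\|g\|_{\R_+}\le2.$ Since the norm is invariant under dilations, it suffices to show that $\Omega(g(|\cdot|),J)\le2D$ for every interval $J.$ This is clear if $0$ is not an interior point of $J.$ By symmetry, we may thus take $J=(-a,b)$ with $0<a\le b,$ and we may assume that $g(|\cdot|)$ is not a.e.\ constant on $J.$

Let $\psi=\max(g,g(b))-g(b).$ On $J,$ the functions $\psi(|\cdot|)$ and $g(|\cdot|)$ differ by a constant, and $\|\psi\|_{\R_+}\le2$ by Lemma~\ref{lem2}. After a dilation we have $\int_0^\infty\psi=1.$ Let $\Psi(s)=\int_0^s\psi.$ Then $\Psi\le\Psi(b)=1,$ and Lemma~\ref{lem3} gives $\Psi\le\Gamma$ on $\R_+.$

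Up to a null set, the part of $J$ where $\psi(|\cdot|)$ exceeds its average is $(-\alpha,s),$ where $0<s\le b$ and $\alpha=\min(a,s).$ Writing $T=a+b,$ we obtain from~\eqref{osc}
\begin{align*}
\Omega(\psi(|\cdot|),J)&=\frac{2(\Psi(\alpha)+\Psi(s))}T-\frac{2(\alpha+s)(1+\Psi(a))}{T^2}\\
&\le\frac{(\Psi(\alpha)+\Psi(s))^2}{2(\alpha+s)(1+\Psi(\alpha))}\le2R(\alpha,s)\le2D.
\end{align*}
Here we first used $\Psi(a)\ge\Psi(\alpha)$ and maximized over $T,$ then used~\eqref{mono}, and finally Lemma~\ref{lem4}. Thus $D_1\le D.$

For the opposite inequality, let $a=w_0^3\sigma$ and $G(s)=\min\big(\Gamma(s),\,s\Gamma(a)/a\big).$ This function is concave and equals $\Gamma$ on $[a,\infty).$ It satisfies~\eqref{main}, being the minimum of two functions that do. Hence $g=G'$ is a bounded decreasing function with support in $[0,\frac14],$ and $\|g\|_{\R_+}\le2$ by Lemma~\ref{lem1}. Put
$$
T=\frac{2(a+\sigma)(1+\Gamma(a))}{\Gamma(a)+\Gamma(\sigma)}\ge a+\sigma,\qquad J=(-a,T-a).
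$$
Using~\eqref{osc} with $E=(-a,\sigma)$ and the bound $G\le1,$ we get
$$
\Omega(g(|\cdot|),J)\ge\frac{2(\Gamma(a)+\Gamma(\sigma))}T-\frac{2(a+\sigma)(1+\Gamma(a))}{T^2}=2R(a,\sigma)=2D.
$$
Replacing $g$ with $\psi=\eps\lfloor g/\eps\rfloor$ changes every oscillation by at most $2\eps.$ Lemma~\ref{lem5} now gives a function $\phi$ with $\|\phi\|_\R\le2+3\eps$ and $\|S\phi\|_\R\ge2D-2\eps.$ Let $\eps\to0.$
\end{proof}

\section{Proof for the circle}\label{circle}
Let $g$ be a decreasing function on $(0,1),$ and let $\tilde g$ be its even $2$-periodic extension. Theorem~\ref{th2} says that $K$ is the best constant in the inequality $\|\tilde g\|_\T\le K\|g\|_{(0,1)}.$ The new feature is that an arc may contain both the maximum and the minimum of $\tilde g,$ so that both tails of $g$ are counted twice.

For $x,b\ge0,$ set
$$
L(x,b)=\frac1T+\frac{2x(\frac34+b)+(\frac14+x^2)\Gamma(b)}{T^2},\qquad\text{where }T=1+x^2+b.
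$$
Substituting $\sigma=\frac{64}{729}$ and $\Gamma(\sigma)=\frac{16}{27},$ we see that $L(y/27,\sigma)$ is the function maximized in~\eqref{K}.

\begin{lemma}\label{lem6}
If $0\le x\le\frac12$ and $b\ge0,$ then $L(x,b)\le K.$
\end{lemma}
\begin{proof}
We need to show that
$$
P(x,b):=KT^2-T-2x(\tfrac34+b)-(\tfrac14+x^2)\Gamma(b)\ge0.
$$
For $b=\sigma$ this holds by the definition of $K.$ In the numerical estimates below we use only that $1.389<K<1.39.$

For $x\le0.35,$ we have
$$
\partial_xP\le\big[4Kx(1+x^2)-2x-\tfrac32\big]+(4Kx-2)\,b<0.
$$
Indeed, the bracket and the coefficient of $b$ increase with $x,$ and both are negative at $x=0.35.$ So we may assume $0.35\le x\le0.5.$

The function $P$ is convex in $b.$ Its one-sided derivatives at $b=\sigma$ are
$$
2K(1+\sigma+x^2)-1-2x-(\tfrac14+x^2)\,\Gamma'(\sigma\mp),
$$
where $\Gamma'(\sigma-)=\frac92$ and $\Gamma'(\sigma+)=\frac{27}8.$ The left derivative is less than $0.9-2x-1.72x^2,$ which is negative for $x\ge0.35.$ The right derivative is greater than $1.17-2x-0.6x^2,$ which is positive for $x\le0.5.$ Therefore, $P(x,b)\ge P(x,\sigma)\ge0.$
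\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Let $\|g\|_{(0,1)}\le2.$ An arc with two integers in its interior is, up to a symmetry of $\tilde g,$ of the form
$$
J=(-a,1+b),\qquad a,b\ge0,\quad a+b\le1.
$$
Any other arc takes this form, with $ab=0,$ once we restrict $g$ to a suitable subinterval and rescale. So we consider only such $J.$

Subtracting a constant, we may assume $G(1)=0.$ Then~\eqref{main} with $t=1$ gives $G\le1.$ Applying Lemma~\ref{lem3} to $g$ and to $-g(1-\cdot),$ we obtain
\begin{equation}\label{Theta}
G(s)\le\Theta(s):=\min\big(\Gamma(s),\Gamma(1-s)\big).
\end{equation}
Let $v=1+\chi_{(0,a)}+\chi_{(1-b,1)}$ and $T=1+a+b.$ By~\eqref{osc}, $\frac12\Omega(\tilde g,J)$ is the maximum over $s\in[0,1]$ of
$$
\Phi=\frac1T\Big[(1-p)\int_0^sgv-p\int_s^1gv\Big],\qquad\text{where }p=\frac1T\int_0^sv.
$$
If $s<a,$ replace the pair $(a,b)$ with $(s,\,b+a-s).$ This preserves $T,$ $p,$ and the first integral in $\Phi.$ It does not increase the second integral, since a part of the weight moves to the right. The case $s>1-b$ is symmetric. We may therefore assume $a\le s\le1-b,$ and then
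\begin{equation}\label{Phi}
\Phi=\frac1T\big[G(s)+(1-p)G(a)+p\,G(1-b)\big],\qquad p=\frac{a+s}T.
\end{equation}
Passing to $-g(1-\cdot)$ if necessary, we may also assume $a\ge b.$ By~\eqref{Theta},
\begin{equation}\label{Phi2}
\Phi\le\frac1T\Big[\Gamma(s)+\Gamma(a)-\frac{a+s}T\big(\Gamma(a)-\Gamma(b)\big)\Big].
\end{equation}
Since $0\le\Gamma(a)-\Gamma(b)\le1,$ the right-hand side increases in $s$ for $s<\frac14$ and does not increase afterwards. On $[a,\infty)$ it is thus largest at $s=\max(a,\frac14).$

If $a\ge\frac14,$ this largest value is $\frac1T\big[2-\frac{2a}T(1-\Gamma(b))\big],$ which only grows when $a$ is lowered to $\frac14.$ So it is enough to estimate the right-hand side of~\eqref{Phi2} for $s=\frac14$ and $a=x^2,$ where $x\le\frac12.$ As $\Gamma(a)\le2x,$ it is then at most $L(x,b).$ By Lemma~\ref{lem6}, $\Omega(\tilde g,J)\le2K.$

To get equality, take $g=\Theta'.$ The function $\Theta$ is concave and symmetric about $\frac12,$ it vanishes at $0$ and $1,$ and it coincides with $\Gamma$ on $[0,\frac34].$ Hence it satisfies~\eqref{main} for $t\le\frac34.$ For $t>\frac34,$ concavity gives
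$$
\frac{\Theta(t)}t\ge\kappa:=\frac{4(1-t)}t,
$$
and $0\le\kappa<2.$ The function $\Gamma(s)-\kappa s$ is largest at $s=\frac14,$ so
$$
\Theta(s)-\frac st\,\Theta(t)\le\Gamma(s)-\kappa s\le1-\frac\kappa4=2-\frac1t\le t.
$$
By Lemma~\ref{lem1}, $\|g\|_{(0,1)}\le2.$ Now let $x=y_0/27=0.430\ldots,$ so that $\sigma<x^2<\frac14.$ For $a=x^2,$ $b=\sigma,$ and $s=\frac14,$ formulas~\eqref{Phi} and~\eqref{pieces} give $\Phi=L(x,\sigma)=K.$ Thus $\|\tilde g\|_\T\ge2K.$
\end{proof}

\section{Proof for higher dimensions}\label{high}
In this section, $C$ stands for absolute constants. We use two known theorems.

The first is due to Bourgain~\cite{Bourgain}. Let $M$ be the centered maximal operator over cubes in $\R^n.$ There is an absolute constant $B$ such that $\|Mf\|_2\le B\|f\|_2$ for all $n$ and all $f\in L^2(\R^n).$

The second is due to Nazarov, Sodin, and Volberg~\cite{NSV} (see also~\cite[Section~2]{CSS}). If $P\not\equiv0$ is a polynomial of degree $d$ on $\R^n$ and $V$ is a convex body, then
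\begin{equation}\label{nsv}
\inf_c\,\big\langle\big|\log|P|-c\big|\big\rangle_V\le Cd.
\end{equation}

We start by truncating at two levels. A similar reduction to three sets is used in~\cite{CSS}.

\begin{lemma}\label{lem7}
If $\phi$ is rearrangeable and $\|\phi\|_{\R^n}\le1,$ then
$$
\phi^*(s)-\phi^*(t)\le C\Big(1+\log\frac ts\Big),\qquad0<s<t.
$$
\end{lemma}
\begin{proof}
Let $A=\phi^*(t)$ and $\psi=\min\big(A+8,\max(A,|\phi|)\big).$ Define
$$
E=\{|\phi|>A+8\},\qquad H=\{A<|\phi|\le A+8\},\qquad F=\{|\phi|\le A\}.
$$
Then $|E|+|H|\le t.$ For almost every $x\in E,$ the density of $E$ in a cube centered at $x$ tends to $1$ as the cube shrinks and to $0$ as it grows. Hence it equals $\frac12$ for some such cube $Q.$ Since $\psi$ is a $1$-Lipschitz function of $\phi,$
$$
8\,\frac{|F\cap Q|}{|Q|}\le\frac1{|Q|^2}\int_Q\int_Q|\psi(y)-\psi(z)|\,dy\,dz\le2\,\Omega(\phi,Q)\le2.
$$
Thus $H$ occupies at least a quarter of $Q,$ and $M\chi_H(x)\ge\frac14.$ By Bourgain's theorem, $|E|\le16B^2|H|.$ Consequently, $|E|\le qt$ with $q=16B^2/(1+16B^2),$ which implies $\phi^*(qt)\le\phi^*(t)+8.$ The lemma follows by iteration.
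\end{proof}

\begin{lemma}\label{lem8}
Let $Q\subset\R^n$ be a cube and $Y(x)=|x|^2/\av{|x|^2}Q.$ Then $\av{|\log Y|}Q\le30/\sqrt n.$
\end{lemma}
\begin{proof}
After a dilation, $Q=\prod[c_i-1,c_i+1].$ All averages and variances below are over $Q.$ The functions $x_i^2$ are independent, with means $m_i=c_i^2+\frac13$ and variances $\frac43c_i^2+\frac4{45}\le\frac43m_i.$ Therefore,
$$
\av{(Y-1)^2}Q\le\frac4{3\sum m_i}\le\frac4n.
$$
Next, $Y$ is a convex combination of the functions $Y_i=x_i^2/m_i.$ If $|c_i|\ge2,$ then $Y_i\ge\frac3{13}$ on $Q.$ If $|c_i|<2,$ then $m_i^{1/3}<2$ and $\av{|x_i|^{-2/3}}Q\le3.$ In both cases $\av{Y_i^{-1/3}}Q\le6,$ and by convexity $\av{Y^{-1/3}}Q\le6.$ Since $|\log y|\le6\,|y-1|\,y^{-1/6}$ for all $y>0,$ the Cauchy--Schwarz inequality gives $\av{|\log Y|}Q\le12\sqrt{6/n}.$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
Let $\phi$ be rearrangeable with $\|\phi\|_{\R^n}\le1,$ and let $Q$ be a cube. With $Y$ as in Lemma~\ref{lem8}, Lemma~\ref{lem7} gives
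$$
|S\phi(y)-S\phi(z)|\le C\Big(1+\frac n2\,\big|\log Y(y)-\log Y(z)\big|\Big).
$$
Averaging over $y,z\in Q,$ we get $\Omega(S\phi,Q)\le C(1+30\sqrt n).$ This proves the upper bound.

For the lower bound, consider the compactly supported function
$$
\phi(x)=\max\big(0,\,-\log\big||x|^2-1\big|\big).
$$
It is a $1$-Lipschitz function of $\log|P|$ for a quadratic polynomial $P,$ so $\|\phi\|_{\R^n}\le C$ by~\eqref{nsv}. For fixed $n$ and $\lambda\to\infty,$
$$
|\{\phi>\lambda\}|=\omega_n\big[(1+e^{-\lambda})^{n/2}-(1-e^{-\lambda})^{n/2}\big]=(1+o(1))\,n\omega_ne^{-\lambda}.
$$
It follows that $S\phi(x)=\log n-n\log|x|+o(1)$ as $x\to0.$ Testing on the cubes $[-r,r]^n$ and letting $r\to0,$ we obtain
$$
\|S\phi\|_{\R^n}\ge n\,\Omega\big(\log|x|,[-1,1]^n\big)=\frac{\sqrt n}2\,\mathbb E|Z_n-\mathbb EZ_n|\ge\frac{\sqrt n}4\,\mathbb E|Z_n-Z_n'|.
$$
Here $Z_n=\sqrt n\,\log(3|X|^2/n),$ the point $X$ is uniformly distributed in $[-1,1]^n,$ and $Z_n'$ is an independent copy of $Z_n.$ By the central limit theorem, $Z_n$ converges in distribution to a non-degenerate Gaussian variable. Hence $\liminf\mathbb E|Z_n-Z_n'|>0.$ This expectation is also positive for each $n,$ so it is bounded below by a positive absolute constant. Therefore, $D_n\ge c\sqrt n.$
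\end{proof}

\end{document}
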